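\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\conj}{\mathit{conj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\em\underline{Proof}}. }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{An elementary proof of Mikhalkin's extension of the Rokhlin congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhalkin extended the Rokhlin and Kharlamov--Gudkov--Krakhnov congruences to
curves on real surfaces of characteristic type. We prove this extension without
Smith theory and without any theorem on signatures. It comes down to the fact
that the boundary of a $Pin^-$ 3-manifold has Brown invariant zero.
\end{abstract}

\section{Introduction}

A real form of even degree cuts a curve $A$ on a real projective surface $B$.
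It also singles out the part $B_+$ of the real locus where it is non-negative.
When $B$ is an M-surface and $A$ is maximal or nearly so, the congruences of
Rokhlin \cite{R}, Kharlamov \cite{Kh} and Gudkov--Krakhnov \cite{GK} restrict
$\chi(B_+)$ modulo 8. Mikhalkin \cite{M1} extended them to all surfaces of
characteristic type. This is Theorem 1 below. He deduced it from a general
formula, Theorem 2.

The proofs of Theorem 1 known to us, in \cite{M1} and \cite{M2}, follow
Marin's approach \cite{Ma}. The Smith sequence and a formula for $w_2$ of a
branched covering produce characteristic surfaces in $\C B/\conj$. The
Guillou--Marin extension \cite{GM} of Rokhlin's signature theorem is applied to
two of them. The two quadratic forms are compared by linking numbers, and the
congruences are subtracted. For later developments see \cite{D} and \cite{DK}.

The signature cancels in this subtraction, and we show that it need not be
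introduced. We take a generic odd function on the double covering of $\C B$
branched along $\C A$. Its zero set projects to a hypersurface in $\C B/\conj$
with boundary $\C A/\conj\cup B_+$. The singular points of the hypersurface are
cones over M\"obius bands, and their algebraic number is
$\frac14\C A\circ\C A-\chi(B_+)$. Each contributes $\pm1$ to a Brown invariant
whose total is zero. This gives the congruences. The only result quoted, apart
from textbook topology, is the description of $Pin^-$ surfaces by quadratic
forms \cite{KT}.

Both theorems begin with the existence of the complex separation. We obtain it
by noticing that $\conj$ has two lifts to a spin structure. The remaining
assertion of Theorem 2 is a particular case of the Guillou--Marin congruence.
We include it for completeness and derive it as Mikhalkin does. No
simplification is claimed for that step, and Theorem 1 does not use it.

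Several ingredients are borrowed. The double covering and the surfaces made of
$\C A$ and $B_+$ go back to Arnold \cite{A}. Gordon and Litherland \cite{GL}
showed that a surface in $S^4$ with normal Euler number zero bounds a
3-manifold. Bordism arguments relating Euler numbers to Brown invariants
underlie the proofs of the Guillou--Marin congruence itself \cite{GM,Mat}.
M\"obius bands over the zeros of a vector field occur in Gilmer's work on plane
curves \cite{G}. Lifting an involution to a spin structure is a device of Atiyah
and Bott \cite{AB}; compare \cite{N} and Viro's construction of complex
orientations \cite{V}. The final inspection of forms of small rank is that of
\cite{KV} and \cite{M1}.

\section{Notations and statements of the theorems}

Let $B\subset P^{s+1}$ be a surface with $\R B\neq\emptyset$ which is the
transversal intersection of real hypersurfaces of degrees $m_1,\ldots,m_{s-1}$.
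Let $A$ be the nonsingular curve cut on $B$ by a real form $P$ of degree $m_s$.
By the Lefschetz theorem $\C B$ is simply connected and $\C A$ is connected. Put
\[
c=\tfrac14\,\C A\circ\C A=\tfrac14\,m_1\cdots m_{s-1}m_s^2,\qquad
M=\C B/\conj,\qquad \bar A=\C A/\conj .
\]
Homology and cohomology have coefficients in $\Z_2$. Define $k$ by the condition
that $\R A$ has $g+1-k$ components, where $g$ is the genus of $\C A$. The curve
is of {\em type I} if $\R A$ divides $\C A$, that is, if $\bar A$ is
orientable.\footnote{Three points of \cite{M1} have to be read as here. The
factor $m_s^2$ in $c$ is omitted there by a misprint; compare \cite{M2}. The
condition $\R B\ne\emptyset$ is used there tacitly; for an empty quartic $M$ is
not spin and no separation exists. Type I is defined there by $[\R A]=0$, which
agrees with our definition unless $\R A=\emptyset$; an empty conic shows that
empty curves cannot be allowed in part d) of Theorem 1.}
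For even $m_s$ let $B_\pm=\{\pm P\ge0\}\subset\R B$, and let $d$ be the rank of
$H_1(B_+)\to H_1(\R B)$.

A 2-cycle in a closed 4-manifold is {\em characteristic} if it is dual to $w_2$.
The surface $B$ is of {\em characteristic type} if $\R B$ is characteristic in
$\C B$. The pair $(B,A)$ is of characteristic type if $\R B+\C A$ is.

A {\em quadratic form} on a closed surface $\Sigma$ is a map
$q:H_1(\Sigma)\to\Z_4$ with $q(x+y)=q(x)+q(y)+2\,x\circ y$. Its Brown invariant
$\beta(q)\in\Z_8$ is defined by
\begin{equation}\label{gauss}
\sum_x i^{q(x)}=|H_1(\Sigma)|^{1/2}\,e^{\pi i\beta(q)/4}.
\end{equation}

\begin{theorem}[Mikhalkin]
Let $B$ be of characteristic type. Then $\R B$ splits, uniquely up to order,
into disjoint closed surfaces $B_1$, $B_2$ which are characteristic in $M$.
Assume that $m_s$ is even, that $B_+\subset B_1$, and that each component of
$\R A$ vanishes in $H_1(\R B)$. If $m_s\equiv2\pmod4$, assume also that $B_2$ is
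contractible in $\R P^{s+1}$. Then:
\begin{description}
\item[a)] $d+k=0$ implies $\chi(B_+)\equiv c\pmod 8$;
\item[b)] $d+k=1$ implies $\chi(B_+)\equiv c\pm1\pmod 8$;
\item[c)] $d+k=2$ and $\chi(B_+)\equiv c+4\pmod 8$ together imply that $A$ is
of type I and $B_+$ is orientable;
\item[d)] for $A$ of type I and $B_+$ orientable, $\chi(B_+)\equiv c\pmod4$.
\end{description}
\end{theorem}

\begin{theorem}[Mikhalkin]
Let $(B,A)$ be of characteristic type. Then $\R B$ splits, uniquely up to order,
into surfaces $B_1$, $B_2$ with common boundary $\R A$ such that both surfaces
$W_j=\bar A\cup B_j$ are characteristic in $M$. The Guillou--Marin form $q_j$ of
$W_j$ satisfies
\[
\chi(B_j)\equiv c+\frac{\chi(\R B)-\sigma(\C B)}{4}+\beta(q_j)\pmod 8 .
\]
\end{theorem}

The quotient $M$ is a closed, oriented, simply connected 4-manifold. It is
smoothed by squaring the normal coordinate in an invariant tubular neighbourhood
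of $\R B$. So a normal vector to $\R B$ in $\C B$ has a {\em square}, normal to
$\R B$ in $M$, and squaring doubles angles.

We shall use the following coordinates near a two-sided component of $\R A$.
There ${\cal O}(m_s)$ has a smooth nowhere zero section $Q$ commuting with
conjugation. Write $P/Q=r+it$. Complete $r,t$ to coordinates
$(x,y,r,t)\in S^1\times\R^3$ in which $\conj$ changes the signs of $y$ and $t$.
With the tubular neighbourhood chosen accordingly, $M$ has coordinates
$(x,r,\zeta)$, where
\begin{equation}\label{coord}
\zeta=(y+it)^2,\qquad \R B=\{\zeta=0\},\qquad \bar A=\{r=0,\ \zeta\ge0\}.
\end{equation}

Finally, multiplication by $i$ identifies the tangent and normal bundles of the
real part of a complex surface. Under this identification the index of a zero
changes sign, since a frame $(e_1,e_2,ie_1,ie_2)$ is negative.

\section{Proof of Theorem 2}

We regard a spin structure as a double covering of the bundle of positive frames
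which is nontrivial on each fibre. Let $U$ be a closed, oriented, simply
connected 4-manifold and $C\subset U$ a 2-dimensional subpolyhedron. A spin
structure on $U\setminus C$ is {\em singular} along a sheet of $C$ if it does
not extend over a meridian disc of that sheet. These sheets form a cycle, the
relative class $w_2\in H^2(U,U\setminus C)=H_2(C)$. The exact sequence
\[
0\to H^1(U\setminus C)\to H_2(C)\to H_2(U)
\]
shows that this gives {\em a bijection between spin structures on $U\setminus C$
and characteristic cycles contained in $C$}.

\begin{lemma}\label{sep}
The splittings in Theorems 1 and 2 exist and are unique.
\end{lemma}

\pf We treat Theorem 2. For Theorem 1 replace $A$ by the empty curve. Put
$X=\C B\setminus(\R B\cup\C A)$. By hypothesis $X$ has a unique spin structure
$\theta$ which is singular along every sheet.

Take an invariant meridian circle of a component of $\R B\setminus\R A$. Let
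$\lambda$ be the loop of frames along it formed by two constant vectors parallel
to $\R B$, the radial vector and the angular vector. This frame makes one full
turn. So a spin structure is singular along the component exactly when it is a
trivial covering over $\lambda$. The involution $\conj$ acts freely on $\lambda$.

Since $\theta$ is unique and $X$ is connected, $\conj$ has exactly two lifts to
$\theta$. Over each $\lambda$ lie two circles. One lift preserves them and the
other exchanges them. The square of either lift is a deck transformation
preserving the circles, so both lifts are involutions. The quotients are spin
structures $\theta_1$, $\theta_2$ on $X/\conj$.

Both are singular along $\bar A$. They differ over every loop $\lambda/\conj$,
so each component of $\R B\setminus\R A$ is singular for exactly one of them.
Their characteristic cycles are therefore $\bar A\cup B_1$ and $\bar A\cup B_2$,
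with $B_1$ and $B_2$ complementary in $\R B$. As these are cycles,
$\partial B_j=\R A$.

Conversely, take the spin structure on $X/\conj$ of any characteristic cycle
$\bar A\cup B'$ with $B'\subset\R B$. Its pull-back is singular along $\C A$. It
is also singular along $\R B$, because $\lambda$ covers $\lambda/\conj$ twice.
So the pull-back is $\theta$, and the structure is $\theta_1$ or $\theta_2$.
\epf

The rest of this section is not needed for Theorem 1. The Guillou--Marin
congruence \cite{GM} holds for any characteristic surface in a closed, oriented,
simply connected smooth 4-manifold. Together with Hirzebruch's signature formula
for an involution it gives
\[
W_j\circ W_j+2\beta(q_j)\equiv\sigma(M)=
\tfrac12\bigl(\sigma(\C B)-\chi(\R B)\bigr)\pmod{16}.
\]
It remains to see that $W_j\circ W_j=2c-2\chi(B_j)$. Near $\R A$ the surface
$W_j$ lies in the hypersurface $\im\zeta=0$. Round its corner inside this
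hypersurface, and extend the normal field $\partial/\partial\im\zeta$
generically over $W_j$.

Over $\bar A$ the field lifts to $\C A\setminus\R A$. The lift has the directions
$\pm\partial_t$ on the two sides of $\R A$, and these can be joined without
zeros. So $\bar A$ contributes $\frac12\C A\circ\C A=2c$. Along $\partial B_j$
the field is homotopic to the square of $\partial_y$, and $\partial_y$ is $i$
times a tangent vector of $\partial B_j$. By the Poincar\'e--Hopf theorem $B_j$
contributes $-2\chi(B_j)$. This proves Theorem 2.

\section{Proof of Theorem 1}

Lemma \ref{sep} gives the splitting and a spin structure on $M\setminus B_2$.
We first span the closed surface $V=\bar A\cup B_+$ inside $M\setminus B_2$.

\begin{lemma}\label{span}
There is a compact set $N_0\subset M\setminus B_2$ with the following properties.
\begin{description}
\item[(i)] Outside finitely many points of $V\setminus\R A$, it is a smooth
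hypersurface with boundary $V$ and a corner along $\R A$. Near $\R A$ it is
$\{r\ge0,\ \zeta\ge0\}$.
\item[(ii)] Each exceptional point is the origin of a chart $\C^2$ in which
$N_0$ is the cone
$K=\{(ae^{i\varphi},be^{2i\varphi}):\ a,\varphi\in\R,\ b\ge0\}$.
\item[(iii)] The orientation signs of these charts add up to $c-\chi(B_+)$.
\end{description}
\end{lemma}

\pf Let $L={\cal O}(m_s/2)|_{\C B}$ and $Y=\{w\in L: w^2=P\}$. The involutions
$\tau(w)=-w$ and $T(w)=\bar w$ preserve the orientation of $Y$. They generate a
group of order 4, with quotient map $\rho:Y\to M$. Their fixed surfaces are
$\C A$ and $\R Y=\rho^{-1}(B_+)$, which meet in $\R A$. Put
$S=\C A\cup\R Y=\rho^{-1}(V)$. Call a real function or a covector field on $Y$
{\em odd} if both $\tau$ and $T$ change its sign. Odd functions vanish on $S$.
We shall take $N_0=\rho(h^{-1}(0))$ for an odd function $h$.

{\em The function near $\R A\cup B_2$.} The real part of $L$ is trivial over
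$\R A$, since each component of $\R A$ bounds in $\R B$. It is trivial over
$B_2$, since $m_s/2$ is even or $B_2$ is contractible in $\R P^{s+1}$. So near
$\R A\cup B_2$ there is a smooth nowhere zero section $G$ of $L$ commuting with
conjugation. The function $h_0=\im(w/G)$ is odd. It has no zeros over real points
with $P<0$, in particular over $B_2$. Near $\R A$ we have $dh_0\neq0$, and
$h_0=0$ means $P/G^2\ge0$. In the coordinates (\ref{coord}) with $Q=G^2$ this is
the set $\{r\ge0,\ \zeta\ge0\}$.

{\em Its derivative along $S$.} Odd conormal fields on $S\setminus\R A$ are the
sections of a plane bundle over $V\setminus\R A$. Hence $dh_0$ extends from a
neighbourhood of $\R A$ to an odd conormal field $\xi$ on $S$ with nondegenerate
zeros. Their indices add up to the sum of the normal Euler numbers of $\C A$ and
$\R Y$ in $Y$, which is
\begin{equation}\label{count}
\deg L|_{\C A}-\chi(\R Y)=2c-2\chi(B_+).
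\end{equation}
The map $\rho$ identifies the zeros in pairs of equal index.

{\em The extension.} Each point of $S\setminus\R A$ has a chart $(u,v)\in\C^2$
in which $S=\{v=0\}$ and $\rho(u,v)=(u,v^2)$. In this chart $\xi$ is the
differential along $S$ of a unique function which is $\R$-linear in $v$. Glue
these functions and $h_0$ by an invariant partition of unity. We get an odd
function $h$ with $dh=\xi$ along $S$, equal to $h_0$ near
$\rho^{-1}(\R A\cup B_2)$, and linear in $v$ near the zeros of $\xi$.

Over $M\setminus V$ an odd function is a section of the real line bundle
associated with the unbranched double covering
$(Y\setminus S)/\tau T\to M\setminus V$. Our section is continuous, and near
$V\cup B_2$ it is smooth and transversal wherever it vanishes. Perturb it away
from $V\cup B_2$ so that this holds everywhere. Then $N_0=\rho(h^{-1}(0))$
misses $B_2$ and is a smooth hypersurface off $V$.

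{\em The shape of $N_0$ along $V\setminus\R A$.} Where $\xi\ne0$, the set $h=0$
is a smooth hypersurface containing $S$ and invariant under $v\mapsto-v$. The
map $\rho$ folds it onto a hypersurface with boundary $V$. Near a zero of $\xi$
use the two components of $\xi$ as coordinates on $S$, so that
$h=\operatorname{Re}(\bar uv)$. The index of the zero is then the orientation
sign of the chart $(u,v)$. Replacing $u$ by $\pm iu$ keeps this sign and gives
$h=\im(\bar uv)$. Now $h=0$ means that $u$ and $v$ are real multiples of one
number $e^{i\varphi}$. So its image under $(u,v)\mapsto(u,v^2)$ is $K$. This map
preserves orientation, and (iii) follows from (\ref{count}).
\epf

The cone $K$ meets a sphere about the origin in a M\"obius band: the half-circle
$a^2+b^2=\mathrm{const}$, $b\ge0$, returns to itself reversed as $\varphi$ runs
from $0$ to $\pi$. Remove from $N_0$ small open balls about the exceptional
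points and round the corners. We obtain a compact 3-manifold
$N\subset M\setminus B_2$. Its boundary is $V$ with a disc about each exceptional
point replaced by a M\"obius band.

We recall the standard quadratic form on the boundary of a compact
3-dimensional submanifold $N$ of a spin 4-manifold. Let $n$ be the inward normal
of $\partial N$ in $N$, and let $\gamma\subset\partial N$ be a simple closed
curve. Choose a loop of positive frames $(n,\dot\gamma,e_1,e_2)$ along $\gamma$
over which the spin covering is nontrivial. Let $q(\gamma)\in\Z_4$ be the number
of half-turns made in the plane $(e_1,e_2)$ by the normal line of $\gamma$ in
$\partial N$. Then {\em $q(\gamma)$ depends only on
$[\gamma]\in H_1(\partial N)$, it defines a quadratic form, and $\beta(q)=0$}.
Indeed, the ambient tangent bundle restricts to $TN\oplus\det TN$, so $N$ has a
$Pin^-$ structure. The form $q$ is the one associated with the induced structure
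on $\partial N$, and $\beta$ is a $Pin^-$ bordism invariant
\cite[\S3, in particular Lemma 3.6]{KT}.

We apply this to our $N$. Reversing the ambient orientation replaces $e_2$ by
$-e_2$, and so $q$ by $-q$. All our M\"obius bands come from the same model in a
ball, and a ball has only one spin structure. Hence the value of $q$ on the core
of a band is $\varepsilon$ times the sign of its chart, for a constant
$\varepsilon\in\Z_4$. The core is one-sided, so $\varepsilon=\pm1$. On the
boundary of a band $q$ vanishes, this circle being homologous to zero.

\begin{lemma}\label{oval}
The form $q$ vanishes on each component of $\R A$.
\end{lemma}

\pf Push the component slightly into $B_+$ and call the result $\gamma$. By
Lemma \ref{span}(i), the field $n$ along $\gamma$ is the square of $\partial_y$.
By hypothesis $\gamma$ bounds a compact connected surface $F\subset B_1$. Since
$F$ retracts to a graph, it has a nowhere zero normal field in $\C B$. Let $n'$
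be the square of this field. Thicken a neighbourhood of $F$ in $B_1$ in the
direction $n'$. This gives a 3-manifold in $M\setminus B_2$ whose boundary
contains $F$. Its form $q'$ vanishes on $\gamma=\partial F$.

Both $n$ and $n'$ are squares, so along $\gamma$ they differ by an even number
of full turns of the normal plane of $\R B$. This loop of rotations is trivial
in $\pi_1SO(4)$ and fixes the tangent planes of $\R B$. It therefore carries a
frame defining $q(\gamma)$ to a frame defining $q'(\gamma)$, with the same count
of half-turns. Thus $q(\gamma)=q'(\gamma)=0$.
\epf

Cut $\partial N$ along $\R A$ and along the boundaries of the M\"obius bands,
and cap all the resulting boundary circles with discs. If $R\subset
H_1(\partial N)$ is the span of the cutting circles, the new surface has first
homology $R^\perp/R$. Since $q|_R=0$, the form descends to it. The Brown
invariant is unchanged, because in (\ref{gauss}) the cosets of $R$ outside
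$R^\perp$ contribute zero.

The new surface consists of one projective plane for each exceptional point and
of $\Sigma=\hat A\sqcup\hat B_+$, where $\hat A$ and $\hat B_+$ are $\bar A$ and
$B_+$ with their boundaries capped. A projective plane with $q=\pm1$ on its
generator has $\beta=\pm1$. So Lemma \ref{span}(iii) gives
$0\equiv\beta(q_\Sigma)+\varepsilon\,(c-\chi(B_+))$, that is,
\begin{equation}\label{main}
\chi(B_+)\equiv c+\varepsilon\beta(q_\Sigma)\pmod 8 .
\end{equation}

The surface $\hat A$ is connected and $\chi(\hat A)=(1-g)+(g+1-k)=2-k$, so
$\dim H_1(\hat A)=k$. The components of $\R A$ vanish in $H_1(\R B)$, so
$H_1(B_+)\to H_1(\R B)$ factors through the quotient $H_1(\hat B_+)$. The induced
map preserves the nondegenerate intersection form and is therefore injective.
Thus $\dim H_1(\hat B_+)=d$, and $q_\Sigma$ has rank $d+k$.

A form of rank 0 has $\beta=0$ and a form of rank 1 has $\beta=\pm1$. With
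(\ref{main}) this proves a) and b). Next, $\Sigma$ is orientable exactly when $A$
is of type I and $B_+$ is orientable. If it is not orientable and the rank is 2,
then $q_\Sigma$ is an orthogonal sum of two forms of rank 1. So
$\beta\in\{0,\pm2\}$, which proves c). If it is orientable, then $q_\Sigma$ takes
even values and the sum (\ref{gauss}) is real. So $\beta\in\{0,4\}$, which
proves d).

\end{document}
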